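\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title[Type-II blow-up of warped Berger Ricci flows]{A short proof of Type-II blow-up for warped Berger Ricci flows on $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Giovanni proved that the Ricci flow of a warped Berger metric on $\R^4$ with no necks and with bounded orbits forms a global Type-II singularity, modelled on the Bryant soliton at the origin. We give a short proof based on the scalar maximum principle. It needs neither a non-collapsing theorem nor any theory of shrinking solitons or $\kappa$-solutions. It also shows that $\sup|\Rm|^{1/2}$ is not integrable up to the singular time, which gives the optimal exponent in the lower bound for the blow-up rate.
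\end{abstract}

\maketitle

\section{Introduction}

A complete metric $g_0$ of bounded curvature is the initial value of a unique maximal solution $g(t)$, $0\le t<T$, of the Ricci flow
\[
\partial_t g=-2\Ric
\]
that is complete and has bounded curvature on compact time intervals \cite{Shi,CZ}. If $T<\infty$, then $\Lambda(t)\doteq\sup|\Rm_{g(t)}|$ is unbounded. Following \cite{Ham95}, the singularity is of \emph{Type-I} if $(T-t)\Lambda(t)$ is bounded, and of \emph{Type-II} otherwise.

Rotationally symmetric Type-II singularities were constructed on spheres by Gu and Zhu \cite{GZ} and by Angenent, Isenberg and Knopf \cite{AIK}, and on $\R^n$ by Wu \cite{Wu} and Di Giovanni \cite{DGb}. For four-dimensional flows with only U(2) symmetry, Isenberg, Knopf and \v{S}e\v{s}um \cite{IKS} found neckpinches that become round, and Appleton \cite{App} found Type-II singularities modelled on the Eguchi--Hanson metric.

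This paper concerns the flows studied in \cite{DGa}. Let $\sigma_1,\sigma_2,\sigma_3$ be the standard left-invariant orthonormal coframe of the unit sphere $S^3=\mathrm{SU}(2)$. A \emph{warped Berger metric} on $\R^4$ has the form
\begin{equation}\label{metric}
g=ds^2+b^2(\sigma_1^2+\sigma_2^2)+c^2\sigma_3^2
\end{equation}
with $c\le b$, where $s$ is the distance from the origin $o$ and $b,c$ are radial functions. The level sets of $s$ have mean curvature $H=2b_s/b+c_s/c$.

\begin{definition}
The class $\G$ consists of the complete warped Berger metrics on $\R^4$ of bounded curvature for which $b_s\ge0$, $H\ge0$ and $\sup b<\infty$.
\end{definition}

We give a new proof of the following result, which comprises Theorem~1 and Theorem~2(i),(ii) of \cite{DGa}.

\begin{theorem}[Di Giovanni]\label{main}
Let $g(t)$, $0\le t<T$, be the maximal Ricci flow with $g(0)\in\G$. Then $T<\infty$, and the following hold.
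\begin{itemize}
\item[(i)] The singularity is of Type-II.
\item[(ii)] There are times $t_j\nearrow T$ such that, with $R_j$ the scalar curvature at $(o,t_j)$, the flows $(\R^4,R_j\,g(t_j+t/R_j),o)$ converge to the Bryant soliton in the Cheeger--Gromov sense.
\item[(iii)] $\limsup_{t\nearrow T}|\Rm_{g(t)}|(p)=\infty$ for every $p\in\R^4$.
\end{itemize}
\end{theorem}

Parts (i) and (iii) come from a stronger statement, which we have not seen elsewhere.

\begin{theorem}\label{rate}
In the setting of Theorem \ref{main},
\[
\int_0^T\frac{dt}{b(p,t)}=\infty\quad\text{for every }p\ne o,
\qquad\text{and}\qquad
\int_0^T\sqrt{\Lambda(t)}\,dt=\infty.
\]
\end{theorem}

In particular, $(T-t)^a\Lambda(t)$ is unbounded for every $a<2$. This fails for $a=2$, since the rotationally symmetric examples of \cite{Wu} include flows with $\Lambda$ comparable to $(T-t)^{-2}$.

The proof in \cite{DGa} first shows that $b$ and $c$ agree up to second derivatives near a singularity. It takes limits using Perelman's non-collapsing theorem \cite{Per}, and recovers their symmetry from limits of vector fields and real analyticity. It then uses Zhang's pinching theorem \cite{Zha}, and excludes Type-I behaviour through the theory of Type-I blow-ups \cite{Nab,EMT} and the classification of symmetric shrinkers \cite{Kot}. Part (iii) requires in addition a logarithmic curvature estimate and Perelman's theorem on the asymptotic volume ratio.

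None of these ingredients is needed here. We always dilate at the origin, where the limit can be taken in fixed coordinates, and we use two barriers. The first, a small power of $b^2/(t-t_0)$, shows that the limit is rotationally symmetric, that it has nonnegative curvature, and that it is flat if $\inf b_s>0$. The second keeps $c^2H/b$ bounded below near the origin whenever the first integral in Theorem \ref{rate} is finite. Together they prove Theorem \ref{rate}. As in \cite{DGa}, the soliton is then identified by Hamilton's theorem on eternal solutions.

Several ideas are borrowed. The preservation of monotonicity through a cooperative system is from \cite{App,DGa}, and scale-breaking roundness estimates go back to \cite{IKS}. The idea of contradicting a lower bound for the mean curvature by a blow-up is from \cite{DGa,DGb}. Dilations at the singular orbit, and maximum principles on ancient U(2)-invariant flows, appear in \cite{App,DGc}. The distance estimate and the point selection in Section \ref{proofs} are Hamilton's \cite{Ham95}. All the estimates for warped metrics that we need are proved below.

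\subsection*{Outline}
Section \ref{setting} fixes notation and lists the quoted results. Section \ref{necks} shows that $\G$ is preserved. Section \ref{analysis} contains the curvature bound and the two barriers, and Section \ref{models} describes the limits at the origin. The two theorems are proved in Section \ref{proofs}. Section \ref{rest}, which is not needed for them, recovers the remaining parts of \cite[Theorem 2]{DGa}.

\section{Setting}\label{setting}

\subsection{Curvature terms}
We call a smooth complete metric of the form \eqref{metric} \emph{warped}, whether or not $c\le b$. The functions $b,c$ are odd in $s$, with $b_s=c_s=1$ at $o$. We write $x$ for the Euclidean radius and set
\[
u=\frac cb,\qquad \beta=\frac{b_s}{b},\qquad \gamma=\frac{c_s}{c},\qquad H=2\beta+\gamma,\qquad |A|^2=2\beta^2+\gamma^2 .
\]
In the orthonormal frame dual to $ds,b\sigma_1,b\sigma_2,c\sigma_3$ the sectional curvatures are
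\begin{equation}\label{curv}
\begin{aligned}
k_{01}=k_{02}&=-\beta_s-\beta^2, & k_{03}&=-\gamma_s-\gamma^2,\\
k_{12}&=\frac{4-3u^2}{b^2}-\beta^2, &\qquad k_{13}=k_{23}&=\frac{u^2}{b^2}-\beta\gamma .
\end{aligned}
\end{equation}
By the Gauss and Codazzi equations, the remaining components of $\Rm$ are constant multiples of $u(\gamma-\beta)/b$. If $|\Rm|\le r^{-2}$, then ODE comparison in the first line of \eqref{curv}, whose solutions $\beta,\gamma$ exist for all $s>0$, gives
\begin{equation}\label{riccati}
-\frac1r\le\beta,\gamma\le\frac1s+\frac1r,
\qquad\text{and}\qquad
b\ge\tfrac12\min\{s,r\}\quad\text{if }b_s\ge0 .
\end{equation}

\subsection{The Ricci flow equations}
A \emph{warped flow} is a Ricci flow of warped metrics with bounded curvature on compact time intervals. On such intervals the metrics are uniformly equivalent, and $|\partial_ts|\le Cs$. The form \eqref{metric} expresses invariance under U(2) and complex conjugation, so by uniqueness the flow in Theorem \ref{main} is warped.

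Time derivatives are taken at fixed $x$. On radial functions the heat operator is $\Box=\partial_t-\partial_s^2-H\partial_s$. By \eqref{curv}, the Ricci flow reads
\begin{equation}\label{flow}
\Box\log b=\frac{2u^2-4}{b^2},\qquad
\Box\log c=-\frac{2u^2}{b^2},\qquad
\partial_t(ds)=(H_s+|A|^2)\,ds .
\end{equation}
For radial functions $f$ and $\rho>0$, the last equation and the product rule give
\begin{gather}
\Box(f_s)=(\Box f)_s-|A|^2f_s,\label{commute}\\
\big(\Box+2(\log\rho)_s\partial_s\big)(\rho f)=\rho\,\Box f+\big(\Box\log\rho+(\log\rho)_s^2\big)\rho f.\label{product}
\end{gather}
Applying \eqref{commute} to $\log b$ and $\log c$, we obtain
\begin{align}
\Box\beta&=-|A|^2\beta+b^{-2}\big[(8-16u^2)\beta+4u^2H\big],\label{beta}\\
\Box\gamma&=-|A|^2\gamma+b^{-2}u^2(8\beta-4\gamma),\label{gamma}\\
\Box H&=-|A|^2H+b^{-2}\big[16(1-u^2)\beta+4u^2H\big].\label{H}
\end{align}

\subsection{Tools}
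We use the scalar strong maximum principle, the standard inequalities $\Box R\ge0$ and $\Box|\Rm|\le C|\Rm|^2$, and Shi's estimates \cite{Shi,Ham95}, by which a curvature bound on a parabolic neighbourhood bounds all derivatives of the curvature on a smaller one. Part (ii) of Theorem \ref{main} also uses two classical theorems.
\begin{itemize}
\item[(H)] \cite{Ham93} A complete simply connected Ricci flow defined for all $t\in\R$, with uniformly bounded and positive curvature operator, whose scalar curvature attains its space-time supremum, is a steady gradient soliton.
\item[(B)] \cite{Bry}, see also \cite[Theorem 1.1]{CC}. Up to scaling, the Bryant soliton is the only complete rotationally symmetric steady gradient soliton on $\R^4$ with positive sectional curvature.
\end{itemize}
The weak maximum principle will be used in the following form.

\begin{lemma}\label{mp}
Consider a warped flow on $[t_0,t_1]$. Let $w$ be a continuous radial function on $(\R^4\setminus\{o\})\times[t_0,t_1]$ that is bounded above. Assume that $w\le0$ at $t_0$, and that $\limsup_{x\to0}w\le0$ uniformly in $t$. If $w$ is smooth and satisfies
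\[
\Box w\le C(1+s^{-1})|w_s|+Cw
\]
wherever $w>0$, then $w\le0$. The same holds if $w$ is the maximum of two smooth functions and, wherever $w>0$, one that attains the maximum satisfies the inequality.
\end{lemma}

\begin{proof}
Let $Z=\theta e^{K(t-t_0)}(1+s^2)$ with $\theta>0$. By \eqref{riccati} and $|\partial_ts|\le Cs$, there is a $K$ independent of $\theta$ for which $\Box Z>C(1+s^{-1})|Z_s|+CZ$. The set $\{w\ge Z\}$ is compact and avoids $t=t_0$. At an earliest point of this set we would have $w=Z$, $w_s=Z_s$ and $\Box w\ge\Box Z$, which is impossible. Hence $w<Z$, and we let $\theta\to0$.
\end{proof}

\section{Preservation of the no-neck condition}\label{necks}

From now on $g(t)$, $0\le t<T$, is the flow in Theorem \ref{main}.

\begin{lemma}\label{preserved}
There is an $\varepsilon>0$ such that, for all $t\in[0,T)$,
\[
\varepsilon\le u\le1,\qquad b^2+4t\le\sup b^2(\cdot,0),\qquad b_s\ge0,\qquad H\ge0 .
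\]
In particular $g(t)\in\G$ and $4T\le\sup b^2(\cdot,0)$. Moreover, $H>0$ for $t>0$.
\end{lemma}

\begin{proof}
At $t=0$ the function $b^2c$ is nondecreasing, because $(\log b^2c)_s=H$. Since $b$ is bounded and $u=1$ at $o$, the function $u=b^2c/b^3$ has a positive infimum $\varepsilon$ at $t=0$. We now work on a compact time interval, where $b$ and $\log u$ are bounded. By \eqref{flow},
\begin{equation}\label{logu}
\Box\log u=\frac{4(1-u^2)}{b^2}.
\end{equation}
Lemma \ref{mp}, applied to $\log u$ and then to $\log(\varepsilon/u)$, gives $\varepsilon\le u\le1$. Consequently $\Box b^2=4u^2-8-4b_s^2\le-4$. So Lemma \ref{mp} applies to $b^2+4t-\sup b^2(\cdot,0)$ as long as $4t\le\sup b^2(\cdot,0)$. Since $b>0$ away from $o$, the bounds for $b$ and $T$ follow.

Next let $w=\max\{-\beta,-H\}$. It is bounded above by \eqref{riccati}, and it is negative on a fixed neighbourhood of $o$, outside which $b^{-2}$ is bounded. The coefficients of $H$ in \eqref{beta} and of $\beta$ in \eqref{H} are nonnegative. Hence, where $w>0$, the function attaining the maximum satisfies $\Box w\le Cw$. Lemma \ref{mp} gives $\beta,H\ge0$. Finally, $\Box H\ge-|A|^2H$ and $H>0$ near $o$, so $H>0$ for $t>0$ by the strong maximum principle.
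\end{proof}

\section{Analysis of the flow}\label{analysis}

From here on, constants are independent of time unless we say otherwise.

\subsection{Curvature estimates}

\begin{lemma}\label{bounds}
There are constants $M,C$ such that $|A|\le M/b$ and $|\Rm|\le C/b^2$ for all $t\in[0,T)$. In particular $0\le b_s\le M$.
\end{lemma}

\begin{proof}
Put $D=2\beta_s^2+\gamma_s^2$. From \eqref{beta} and \eqref{gamma},
\begin{equation}\label{A}
\begin{aligned}
\Box|A|^2&=-2D-2|A|^4+b^{-2}\big[32\beta^2-8u^2(2\beta-\gamma)^2\big]\\
&\le-2D-2|A|^4+16\,b^{-2}|A|^2 .
\end{aligned}
\end{equation}
Since $(\partial_s|A|)^2\le D$, we get $\Box|A|\le-|A|^3+8b^{-2}|A|$ where $|A|\neq0$. Also $\Box\log b\le0$, so $\Box b^{-k}\ge-k^2\beta^2b^{-k}$ for $k>0$.

Choose $M\ge4$ with $b|A|\le M$ at $t=0$, which is possible by \eqref{riccati}. Let $w=|A|-M/b$. It is negative near $o$, where $b|A|\to\sqrt3$, and it is bounded above on compact time intervals. Where $w>0$,
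\[
\Box w\le-|A|^3+\frac{8|A|}{b^2}+\frac{M\beta^2}{b}\le\Big(-1+\frac{8}{M^2}+\frac12\Big)|A|^3\le0 .
\]
Thus $w\le0$ by Lemma \ref{mp}.

Now \eqref{curv} gives $|\Rm|^2\le C(D+b^{-4})$. By \eqref{A} and $\Box|\Rm|\le C|\Rm|^2$, there is therefore a constant $K$ such that
\[
\Box\big(|\Rm|+K|A|^2\big)\le-|\Rm|^2+Cb^{-4}
\]
where $\Rm\ne0$. Let $w=|\Rm|+K|A|^2-L/b^2$ with $L\ge2KM^2$, so that $w\le|\Rm|-L/(2b^2)$. Then $w$ is negative near $o$ and bounded above on compact time intervals. Where $w>0$,
\[
\Box w\le b^{-4}\big(-L^2/4+C+2M^2L\big).
\]
For large $L$ the right-hand side is negative, and $w\le0$ at $t=0$. Lemma \ref{mp} gives $w\le0$.
\end{proof}

\subsection{A decay estimate}
The next lemma is the first barrier. It applies to arbitrary warped flows, because we shall also use it on limits.

\begin{lemma}\label{decay}
Consider a warped flow on $[t_0,t_1]$ with $|b_s|\le M$. Let $w$ be a radial function, smooth away from $o$, with $w\le\min\{m,C'b\}$ for some $m,C'>0$. Assume that, for constants $k\ge0$ and $\delta>0$,
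\[
(\Box+k\beta\partial_s)w\le-\frac{\delta}{b^2}\,w\qquad\text{wherever }w>0 .
\]
Then there is an $\alpha=\alpha(M,\delta)>0$ such that
\[
w\le\Psi\doteq m\Big(\frac{b^2}{t-t_0}\Big)^{\alpha}\qquad\text{for }t>t_0 .
\]
In particular, if the flow is ancient and the hypotheses hold on all compact time intervals with the same $M,m,\delta$, then $w\le0$.
\end{lemma}

\begin{proof}
Fix $\alpha\in(0,\frac12]$ with $9\alpha+4\alpha^2M^2\le\delta$. Since $w\le m^{1-2\alpha}(C'b)^{2\alpha}$, we have $w\le\Psi$ for $t$ close to $t_0$. Where $w>\Psi$ we have $\Psi<m$, that is, $b^2<t-t_0$. At such points, using $\beta\Psi_s\ge0$ and \eqref{flow},
\[
(\Box+k\beta\partial_s)\Psi\ge\Big(2\alpha\,\Box\log b-4\alpha^2\beta^2-\frac{\alpha}{t-t_0}\Big)\Psi\ge-\frac{\delta}{b^2}\,\Psi ,
\]
and so $(\Box+k\beta\partial_s)(w-\Psi)\le0$. By \eqref{riccati}, Lemma \ref{mp} applies to $w-\Psi$, starting just after $t_0$. For the last assertion, let $t_0\to-\infty$.
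\end{proof}

\begin{corollary}\label{round}
Along $g(t)$ we have $0\le b/c-1\le\varepsilon^{-1}(b^2/t)^\alpha$ for some $\alpha>0$.
\end{corollary}

\begin{proof}
Let $w=1/u-1$. By \eqref{logu}, $\Box w\le-4(1-u^2)/(ub^2)\le-4w/b^2$. We have $w\le\varepsilon^{-1}$. As $w$ is smooth and vanishes at $o$, we also have $w\le C'b$ on each compact time interval. Apply Lemma \ref{decay} with $t_0=0$.
\end{proof}

\subsection{A lower bound for the mean curvature}
Consider the scale-invariant function
\[
\eta=\frac{c^2}{b}H=u^2bH,
\]
which equals $3$ at $o$, and the operator $\LL=\Box+(4\gamma-2\beta)\partial_s$. The weight $\rho=c^2/b$ satisfies
\[
\Box\log\rho=\frac{4-6u^2}{b^2},\qquad (\log\rho)_s^2-|A|^2=3\beta^2+4\gamma^2-H^2 .
\]
Hence \eqref{product} and \eqref{H} give
\begin{equation}\label{eta}
\LL\eta=\Big(\frac{4-2u^2}{b^2}-H^2+3\beta^2+4\gamma^2\Big)\eta+\frac{16u^2(1-u^2)}{b}\,\beta .
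\end{equation}
If $\eta\le\varepsilon^2$, then $0\le bH\le1$. Therefore
\begin{equation}\label{super}
\LL\eta\ge0\qquad\text{wherever }\eta\le\varepsilon^2 .
\end{equation}
This leads to the second barrier.

\begin{lemma}\label{barrier}
If $\int_0^Tdt/b(x_0,t)<\infty$ for some $x_0>0$, then there is a $t_0<T$ such that $\eta$ has a positive lower bound on $\{s\le\frac12,\ t_0\le t<T\}$.
\end{lemma}

\begin{proof}
Let $b_0(t)=b(x_0,t)$ and $d=s-s(x_0,t)$. For $x\ge x_0$ we have $|A|\le M/b_0$, by Lemma \ref{bounds} and the monotonicity of $b$. By \eqref{flow} we also have $\partial_td\ge H-H(x_0,t)$ there. So
\[
\LL d\ge-H(x_0,t)+4\gamma-2\beta\ge-C/b_0\qquad\text{for }x\ge x_0 .
\]
Since $b_0$ is bounded above, there is a constant $K$ such that the $C^2$ function $d_+^3=\max\{d,0\}^3$ satisfies $\LL(d_+^3)=3d_+^2\LL d-6d_+>-K/b_0$ on $\{d\le1\}$. Choose $t_0\in(0,T)$ with $K\int_{t_0}^Tdt/b_0\le\frac14$, and set
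\[
\zeta=d_+^3+K\int_{t_0}^t\frac{d\tau}{b_0(\tau)} .
\]
Then $\zeta\ge0$ and $\LL\zeta>0$ on $\{d\le1,\ t\ge t_0\}$.

Since $H(\cdot,t_0)>0$, there is a $\delta\in(0,\varepsilon^2]$ with $\eta(\cdot,t_0)\ge\delta$ on $\{d\le1\}$. The function $W=\eta+\delta\zeta$ is at least $\delta$ at $t=t_0$, at $o$, and where $d=1$. Where $W<\delta$, \eqref{super} gives $\LL W>0$. Hence, for any $t_1<T$, the minimum of $W$ on the compact set $\{d\le1,\ t_0\le t\le t_1\}$ is at least $\delta$. Where $s\le\frac12$ we have $\zeta\le\frac18+\frac14$, and so $\eta\ge\delta/2$.
\end{proof}

\section{Singularity models at the origin}\label{models}

Given $t_j\to T$ and $\lambda_j\to\infty$, let $g_j(t)=\lambda_jg(t_j+t/\lambda_j)$, and denote its coefficients by $b_j,c_j$. Let $I$ be $(-\infty,0]$ or $\R$.

\begin{lemma}\label{limit}
Suppose there is a constant $C_0$ such that, on each compact subinterval of $I$, the flows $g_j$ are defined and satisfy $|\Rm|\le C_0$ for large $j$.
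\begin{itemize}
\item[(a)] In normal coordinates of $g_j(0)$ at $o$, a subsequence converges in $C^\infty_{\rm loc}(\R^4\times I)$ to a complete rotationally symmetric flow
\[
g_\infty=ds^2+\phi^2g_{S^3},\qquad 0\le\phi_s\le M,\qquad |\Rm|\le\min\{C_0,C\phi^{-2}\}.
\]
\item[(b)] If $\phi(\cdot,0)$ is unbounded, then any sequence $p_j$ with $\inf_j|\Rm_{g_j(0)}|(p_j)>0$ is bounded in these coordinates, along the same subsequence.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The normal coordinates are global: they replace $x$ by the $g_j(0)$-distance from $o$. Shi's estimates bound all covariant derivatives of the curvature. The Jacobi equation at $t=0$, and then the flow equation, bound all derivatives of the components of $g_j(t)$ on compact sets. The metrics do not degenerate, since $c_j\ge\varepsilon b_j$ and $b_j(\cdot,0)\ge\frac12\min\{x,C_0^{-1/2}\}$ by \eqref{riccati}.

The Arzel\`a--Ascoli theorem now gives a limit flow. It is complete, because $x$ is the $g_\infty(0)$-distance from $o$ and the curvature is bounded. The estimates of Lemma \ref{bounds} are scale-invariant and pass to the limit. By Corollary \ref{round},
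\[
0\le\frac{b_j}{c_j}-1\le\frac1\varepsilon\Big(\frac{b_j^2}{\lambda_jt_j+t}\Big)^\alpha\longrightarrow0 ,
\]
so $b_j$ and $c_j$ have a common limit $\phi$.

(b) By Lemma \ref{bounds}, $b_j(p_j,0)$ is bounded. Choose $x_1$ with $\phi(x_1,0)$ larger than this bound. Since $b_j$ is nondecreasing, $p_j$ lies in $\{x<x_1\}$ for large $j$.
\end{proof}

\begin{proposition}\label{ancient}
Let $g_\infty$ be a limit as in Lemma \ref{limit}.
\begin{itemize}
\item[(a)] Its curvature operator is nonnegative.
\item[(b)] If $\phi_s$ has a positive lower bound on space-time, then $g_\infty$ is flat and $\phi=s$.
\item[(c)] If $g_\infty(0)$ is not flat, then the curvature operator is positive everywhere.
\end{itemize}
\end{proposition}

\begin{proof}
Let $v=\phi_s$ and $y=\phi\phi_{ss}$. The eigenvalues of the curvature operator are $(1-v^2)/\phi^2$ and $-y/\phi^2$. Since $v\ge0$, Lemma \ref{limit} gives $|v-1|+|y|\le C\min\{1,\phi^2\}$. So the size condition of Lemma \ref{decay} holds for each function $w$ used below.

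We have $u=1$, $\beta=\gamma=v/\phi$ and $\eta=3v$, so the identity \eqref{eta} becomes
\begin{equation}\label{v}
(\Box+2\beta\partial_s)(v-1)=-\frac{2v(1+v)}{\phi^2}\,(v-1).
\end{equation}
Differentiating with \eqref{commute} gives the equation familiar from \cite{AK},
\[
(\Box+2\beta\partial_s)v_s=-\frac{2v_s^2}{\phi}+\frac{2-7v^2}{\phi^2}\,v_s-\frac{4v^2(1-v^2)}{\phi^3}.
\]
Using \eqref{product} with $\rho=\phi$, and $\phi v_{ss}=y_s-\beta y$, we find
\begin{equation}\label{y}
(\Box+4\beta\partial_s)y=-\frac{2y^2+4v^2y+4v^2(1-v^2)}{\phi^2}.
\end{equation}

(a) By \eqref{v}, Lemma \ref{decay} applies to $w=v-1$ with $\delta=4$. Hence $v\le1$. By \eqref{y}, it then applies to $w=y-\theta$ with $\delta=2\theta$, for every $\theta>0$. Hence $y\le0$.

(b) By \eqref{v}, Lemma \ref{decay} applies to $w=1-v$ with $\delta=2\inf v$. Hence $v\equiv1$.

(c) A flat metric stays flat, so $R\ge0$ does not vanish identically at any time $t\le0$. By the strong maximum principle, $R>0$ everywhere. At $o$ all sectional curvatures are equal, so they are positive at and near $o$. By \eqref{y}, the function $-y\ge0$ satisfies $(\Box+4\beta\partial_s+4\beta^2)(-y)\ge0$. The strong maximum principle gives $y<0$ for all $s>0$, and integrating gives $v<1$ there.
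\end{proof}

\section{Proofs of the main results}\label{proofs}

\subsection{The blow-up rate}

\begin{proof}[Proof of Theorem \ref{rate}]
Suppose that $\int_0^Tdt/b(x_0,t)<\infty$ for some $x_0>0$. Since $T<\infty$, we can choose $(p_j,t_j)$ with $\lambda_j=|\Rm_{g(t_j)}|(p_j)\to\infty$ and $|\Rm|\le2\lambda_j$ on $\R^4\times[0,t_j]$. Then $t_j\to T$, and Lemma \ref{limit} gives a limit $g_\infty$ on $I=(-\infty,0]$.

The dilates of the region in Lemma \ref{barrier} exhaust $\R^4\times I$, so $3\phi_s=\lim\eta$ has a positive lower bound. By Proposition \ref{ancient}(b), $g_\infty$ is flat and $\phi=s$. But then, by Lemma \ref{limit}(b), the $p_j$ accumulate at a point where $|\Rm_{g_\infty(0)}|=1$. This contradiction proves the first assertion.

For the second, put $r(t)=\Lambda(t)^{-1/2}$. This is finite, because a flat warped metric has $b=s$. By \eqref{flow}, $\partial_ts=\int_0^s(H_s+|A|^2)\,ds$, and the integrand equals $-2k_{01}-k_{03}\ge-3r^{-2}$. Thus $\partial_ts\ge-3/r$ where $s\le r$. Where $s>r$, we use $H\ge0$ and \eqref{riccati} to get
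\[
\partial_ts\ge-\frac3r+H-H|_{s=r}\ge-\frac9r .
\]
If $\int_0^Tdt/r$ were finite, we could therefore choose $x_0$ so large that $s(x_0,t)\ge1$ for all $t<T$. Then $1/b(x_0,t)\le2+2/r(t)$ by \eqref{riccati}, contradicting the first assertion.
\end{proof}

\subsection{The Bryant soliton}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{preserved} shows that $T<\infty$.

(i) A bound $\Lambda\le C/(T-t)$ would make $\sqrt\Lambda$ integrable, contrary to Theorem \ref{rate}.

(ii) Let $N$ be the sum of the absolute values of the eigenvalues of the curvature operator, normalized so that $N=R$ when the curvature operator is nonnegative. It is a norm equivalent to $|\Rm|$. Take $T_j\nearrow T$. By (i),
\[
\mu_j\doteq\sup_{\R^4\times[0,T_j]}(T_j-t)N\longrightarrow\infty .
\]
Choose $(p_j,t_j)$ with $t_j<T_j$ such that $\lambda_j=N(p_j,t_j)$ and $\omega_j=(T_j-t_j)\lambda_j$ satisfy $\omega_j/\mu_j\to1$. Then $\lambda_j\to\infty$, so $t_j\to T$, and we may assume that $t_j$ increases. The dilated flows satisfy
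\[
N_{g_j(t)}\le\frac{\mu_j}{\omega_j-t}\qquad\text{for }-\lambda_jt_j\le t<\omega_j .
\]
Lemma \ref{limit} gives a limit $g_\infty$ on $I=\R$ with $N\le1$. By Proposition \ref{ancient}(a), $N=R$ on $g_\infty$.

If $\phi(\cdot,0)$ were bounded, then $g_\infty(0)$ would belong to $\G$, and by Lemma \ref{preserved} its flow could not exist for all positive times. So $\phi(\cdot,0)$ is unbounded. By Lemma \ref{limit}(b), the $p_j$ accumulate at a point where $R_{g_\infty(0)}=1$. Thus $R$ attains its space-time supremum, and the curvature operator is positive by Proposition \ref{ancient}(c). By (H) and (B), $g_\infty$ is the Bryant soliton.

On this soliton $R+|\nabla f|^2$ is constant for a radial potential $f$, so $R$ is largest at $o$. Hence $R_j/\lambda_j\to R_{g_\infty(0)}(o)=1$, and dilating by $R_j$ gives the same limit.

(iii) For $p=o$ this follows from $R_j\to\infty$. If the curvature stayed bounded at some $p\ne o$, then so would $\partial_t\log b(p,t)$. Then $b(p,t)$ would have a positive lower bound, contrary to Theorem \ref{rate}.
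\end{proof}

\section{The other singularity models}\label{rest}

We finish by recovering parts (iii) and (iv) of \cite[Theorem 2]{DGa}. A \emph{singularity model} is a complete ancient flow of bounded curvature that is a pointed Cheeger--Gromov limit of $(\R^4,g_j(t),p_j)$, $t\le0$, where $\lambda_j=|\Rm_{g(t_j)}|(p_j)\to\infty$.

As in \cite{DGa}, the classification of these models relies on Li and Zhang's extension \cite{LZ} of a theorem of Brendle \cite{Bre}. It states that a complete non-compact rotationally symmetric ancient flow with bounded positive curvature operator, which is $\kappa$-non-collapsed at all scales, is the Bryant soliton up to scaling. We use it only for part (b) below.

\begin{proposition}
Let $g(t)$ be as in Theorem \ref{main}.
\begin{itemize}
\item[(a)] For any $t_j\nearrow T$ there are points $p_j$ with $d_{g(0)}(o,p_j)\to\infty$ such that $(T-t_j)R_{g(t_j)}(p_j)$ is bounded, and the dilations by $R_{g(t_j)}(p_j)$ based at $(p_j,t_j)$ converge to the shrinking cylinder $\R\times S^3$.
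\item[(b)] Every singularity model is the shrinking cylinder or the Bryant soliton.
\end{itemize}
\end{proposition}

\begin{proof}
We first adapt Lemma \ref{limit}(a) to base points with $d_{g_j(0)}(o,p_j)\to\infty$. Let $z$ be the signed $g_j(0)$-distance from the orbit of $p_j$. Assume that $b_j(p_j,0)$ is bounded and that, for each $r$, the curvature of $g_j$ is bounded on $\{|z|\le r\}\times[-r,0]$ uniformly for large $j$.

Then $b_j(\cdot,0)$ is locally bounded above, since $b_s\le M$. It is also locally bounded below. Indeed, suppose that $b_j(z_0,0)\to0$ along a subsequence. Then $b_j(\cdot,0)\to0$ on $[z_0-1,z_0]$ by monotonicity. But $b_s^2\ge1-b^2|k_{12}|$ by \eqref{curv}, so $\partial_sb_j\ge\frac12$ on this interval, which is absurd. The proof of Lemma \ref{limit}(a), in the coordinate $z$, now gives a subsequential limit $ds^2+\phi^2g_{S^3}$ on $\R\times S^3$.

(a) Lemma \ref{bounds} gives $|\partial_tb^2|\le C$, and Theorem \ref{rate} gives $\liminf_{t\nearrow T}b(x,t)=0$ for each $x$. So $B(t)=\sup b(\cdot,t)$ satisfies $B^2\le C(T-t)$. Lemma \ref{preserved}, applied from time $t$, gives $B^2\ge4(T-t)$.

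As $x\to\infty$, the uniformly Lipschitz functions $b^2(x,\cdot)$ increase to $B^2$, so they converge uniformly. Choose $x_j\ge j$ with $b\ge(1-1/j)B$ on $\{x\ge x_j\}\times[0,t_j]$. Take $p_j$ at $g(t_j)$-distance $1$ beyond the orbit $x=x_j$, and let $\lambda_j=(T-t_j)^{-1}$. For $j\ge2$ we have $1-t\le b_j^2\le C(1-t)$ on $\{x\ge x_j,\ t\le0\}$, so the curvature is bounded there by Lemma \ref{bounds}.

By the choice of $x_j$, every subsequential limit has $\phi$ constant in space. It is thus a shrinking cylinder with $1\le\phi^2\le C$ at $t=0$. Hence $(T-t_j)R_{g(t_j)}(p_j)$ lies between positive constants for large $j$. After normalizing by $R_{g(t_j)}(p_j)$ all these limits coincide, so the whole sequence converges.

(b) Convergence to the model provides the local curvature bounds, and $b_j(p_j,0)$ is bounded by Lemma \ref{bounds}. Pointed limits are unique, so we may pass to subsequences.

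Suppose first that $d_{g_j(0)}(o,p_j)\to\infty$. Then the model is a flow on $\R\times S^3$ as above. The proofs of Lemmas \ref{mp} and \ref{decay}, and hence of Proposition \ref{ancient}(a), apply on $\R\times S^3$, with $s$ the signed distance from a fixed orbit. There $\beta$ is bounded, and there is no origin to consider. So $\phi$ is positive and concave on $\R$, hence constant in space, and the model is the cylinder.

Suppose instead that $d_{g_j(0)}(o,p_j)$ is bounded. The proof of Lemma \ref{limit}(a), with Shi's local estimates, shows that the model is rotationally symmetric on $\R^4$. It has positive curvature operator by Proposition \ref{ancient}(c).

It remains to check non-collapsing. Let $|\Rm|\le r^{-2}$ on a ball $B(p,r)$. Then $\phi_s\ge\frac12$ wherever $\phi\le r/2$ in this ball. So $\phi(q)\ge r/4$ at the point $q$ lying a distance $r/2$ radially outward from $p$. The ball contains the points reached by moving at most $r/4$ within the orbit of $q$ and then at most $r/4$ outward. Since $\phi$ is nondecreasing, these points fill a volume of at least $\kappa r^4$, with $\kappa>0$ universal. By \cite{LZ}, the model is the Bryant soliton.
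\end{proof}

\begin{thebibliography}{Ham95}

\bibitem[AIK15]{AIK} S.~B. Angenent, J. Isenberg and D. Knopf, \emph{Degenerate neckpinches in Ricci flow}, J. Reine Angew. Math. \textbf{709} (2015), 81--117.

\bibitem[AK04]{AK} S.~B. Angenent and D. Knopf, \emph{An example of neckpinching for Ricci flow on $S^{n+1}$}, Math. Res. Lett. \textbf{11} (2004), 493--518.

\bibitem[App19]{App} A. Appleton, \emph{Eguchi--Hanson singularities in U(2)-invariant Ricci flow}, arXiv:1903.09936.

\bibitem[Bre20]{Bre} S. Brendle, \emph{Ancient solutions to the Ricci flow in dimension 3}, Acta Math. \textbf{225} (2020), 1--102.

\bibitem[Bry05]{Bry} R.~L. Bryant, \emph{Ricci flow solitons in dimension three with SO(3)-symmetries}, preprint, 2005.

\bibitem[CC12]{CC} H.-D. Cao and Q. Chen, \emph{On locally conformally flat gradient steady Ricci solitons}, Trans. Amer. Math. Soc. \textbf{364} (2012), 2377--2391.

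\bibitem[CZ06]{CZ} B.-L. Chen and X.-P. Zhu, \emph{Uniqueness of the Ricci flow on complete noncompact manifolds}, J. Differential Geom. \textbf{74} (2006), 119--154.

\bibitem[DG19a]{DGa} F. Di Giovanni, \emph{Ricci flow of warped Berger metrics on $\R^4$}, arXiv:1904.02236.

\bibitem[DG19b]{DGb} F. Di Giovanni, \emph{Rotationally symmetric Ricci flow on $\R^{n+1}$}, arXiv:1904.09555.

\bibitem[DG20]{DGc} F. Di Giovanni, \emph{Convergence of Ricci flow solutions to Taub-NUT}, arXiv:2008.03969.

\bibitem[EMT11]{EMT} J. Enders, R. M\"uller and P.~M. Topping, \emph{On Type-I singularities in Ricci flow}, Comm. Anal. Geom. \textbf{19} (2011), 905--922.

\bibitem[GZ08]{GZ} H.-L. Gu and X.-P. Zhu, \emph{The existence of Type II singularities for the Ricci flow on $S^{n+1}$}, Comm. Anal. Geom. \textbf{16} (2008), 467--494.

\bibitem[Ham93]{Ham93} R.~S. Hamilton, \emph{Eternal solutions to the Ricci flow}, J. Differential Geom. \textbf{38} (1993), 1--11.

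\bibitem[Ham95]{Ham95} R.~S. Hamilton, \emph{The formation of singularities in the Ricci flow}, Surveys in Differential Geometry II, International Press, 1995, 7--136.

\bibitem[IKS16]{IKS} J. Isenberg, D. Knopf and N. \v{S}e\v{s}um, \emph{Ricci flow neckpinches without rotational symmetry}, Comm. Partial Differential Equations \textbf{41} (2016), 1860--1894.

\bibitem[Kot08]{Kot} B. Kotschwar, \emph{On rotationally invariant shrinking Ricci solitons}, Pacific J. Math. \textbf{236} (2008), 73--88.

\bibitem[LZ22]{LZ} X. Li and Y. Zhang, \emph{Ancient solutions to the Ricci flow in higher dimensions}, Comm. Anal. Geom. \textbf{30} (2022); arXiv:1812.04156.

\bibitem[Nab10]{Nab} A. Naber, \emph{Noncompact shrinking four solitons with nonnegative curvature}, J. Reine Angew. Math. \textbf{645} (2010), 125--153.

\bibitem[Per02]{Per} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

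\bibitem[Shi89]{Shi} W.-X. Shi, \emph{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. \textbf{30} (1989), 223--301.

\bibitem[Wu14]{Wu} H. Wu, \emph{On Type-II singularities in Ricci flow on $\R^N$}, Comm. Partial Differential Equations \textbf{39} (2014), 2064--2090.

\bibitem[Zha09]{Zha} Z.-H. Zhang, \emph{Gradient shrinking solitons with vanishing Weyl tensor}, Pacific J. Math. \textbf{242} (2009), 189--200.

\end{thebibliography}

\end{document}
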